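\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Dirichlet-kernel priors for optimal adaptive shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet--Laplace prior was introduced with a posterior contraction theorem for a sparse normal mean. That theorem fixes the Dirichlet parameter, bounds the signal and leaves the constant unspecified. We remove all three limitations. Let the mean have $q$ non-zero entries out of $n$, and put $L=\log(n/q)$. With a simple estimate of the Dirichlet parameter, the Dirichlet--Laplace posterior contracts at squared radius $\{2+o(1)\}qL$ for every $q=o(n)$ and signals of any size. Its worst-case posterior risk exceeds the minimax risk by $\{2^{7/4}+o(1)\}qL^{1/4}$, so it is second-order minimax. The same holds under an exponential hyperprior up to a sharp, exponentially large bound on the signals, and no hyperprior removes the need for a bound. With a Student kernel in place of the Laplace kernel, the fully Bayesian posterior needs no bound and is within $O(q\log L)$ of the minimax risk. We prove that no estimator achieves a remainder of smaller order simultaneously for all $q$.
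\end{abstract}

\section{Introduction}

Continuous shrinkage priors are a standard tool for high-dimensional problems in which most parameters are thought to be negligible. They avoid a search over models and still return a full posterior distribution. Their frequentist justification is that this posterior concentrates around a sparse truth as fast as any estimator can. Ideally such a guarantee should not require the sparsity to be known, should not exclude large signals, and should give the correct radius rather than only its order.

Bhattacharya, Pati, Pillai and Dunson \cite{BPPD} introduced the Dirichlet-kernel family and proved an early result of this kind for its best known member, the Dirichlet--Laplace (DL) prior. Their Theorem 3.1 concerns a mean $\theta_0\in\mathbb R^n$ with $q$ non-zero entries. It takes the Dirichlet parameter to be $a=n^{-(1+\beta)}$, or $a=1/n$ when $q\gtrsim\log n$, and assumes $\norm{\theta_0}^2\le q\log^4n$. It asserts contraction at a squared radius of order $q\log(n/q)$.

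Later work has obtained the minimax constant, second-order minimaxity, adaptation, and freedom from signal bounds for various shrinkage priors. As far as we know these properties have not been obtained together; Section \ref{sec:earlier} gives the details. We obtain them together, for the entire posterior, and we identify the order of the unavoidable price of adaptation. We also show that the most natural strengthening of the theorem of \cite{BPPD} is false: a DL prior with a hyperprior on $a$ cannot adapt uniformly over all sparse vectors. The obstruction comes from the Laplace kernel and disappears for a Student kernel.

\section{Dirichlet-kernel priors with unknown sparsity}

\subsection{Minimax risk in the normal means problem}

We observe
\begin{equation}\label{eq:model}
y_i=\theta_{0i}+\epsilon_i,\qquad \epsilon_i\sim\mathrm N(0,1)\ \text{independently},\qquad 1\le i\le n.
\end{equation}
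Let $l_0[q;n]$ be the set of vectors with at most $q$ non-zero entries, $S_0$ the support of $\theta_0$, and $L=\log(n/q)$. We write $\norm{\cdot}$ for the Euclidean norm, $\varphi$ and $\Phi=1-\bar\Phi$ for the standard normal density and distribution function, and $E$, $P$ for expectation and probability under \eqref{eq:model}. The letters $c,C$ denote positive constants that may change between lines. They are absolute, except that they may depend on the number $\delta$ introduced below.

The minimax risk and the risk of a posterior $\bbP(\cdot\mid y)$ are
\[
R^*(n,q)=\inf_{\hat\theta}\sup_{\theta_0\in l_0[q;n]}E\norm{\hat\theta-\theta_0}^2,\qquad
\mathcal R(\theta_0)=E\int\norm{\theta-\theta_0}^2\,d\bbP(\theta\mid y).
\]
By Jensen's inequality, $\mathcal R(\theta_0)$ is at least the risk of the posterior mean, so $\sup_{l_0[q;n]}\mathcal R\ge R^*(n,q)$. The leading term of $R^*$ is $2qL$ \cite{DJHS}, and the next term is $-q\sqrt{8L\log L}$ \cite{J94}. We need a more precise form. Put
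\[
h(t)=\sup_{\mu\ge0}\mu^2\Phi(t-\mu),\qquad \varrho(L)=h\big(\sqrt{2L+\log L}\big).
\]

\begin{proposition}\label{prop:minimax}
There is $c_0>0$ such that $|R^*(n,q)-q\varrho(L)|\le Cq$ for $1\le q\le c_0n$. Moreover, $\varrho(L)=2L-\sqrt{8L\log L}+O(\sqrt{L/\log L})$.
\end{proposition}

The proof, given in the Appendix, follows classical lines \cite{J94,Jbook}. The same squared threshold $2L+\log L$ appears in \cite{Han}. A procedure is called second-order minimax if its worst-case risk is $R^*+o(q\sqrt{L\log L})$.

\subsection{Earlier results for shrinkage priors}\label{sec:earlier}

General conditions for contraction at the minimax rate, with a prior tuned to $q$, are given in \cite{PSS}. Posterior means with the exact constant $2$ are obtained in \cite{GC,QG}, the latter including a DL construction. Han \cite{Han} proves second-order minimaxity, and makes much finer comparisons, for posterior means under polynomial-tailed priors whose global scale is calibrated using $q$.

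For unknown $q$, spike-and-slab posteriors attain the order $qL$ \cite{CV,CM}, and horseshoe posteriors attain $q\log n$ \cite{PSV}. The closest result to ours is that of Song \cite{Song}. For each $\omega>0$ he constructs an adaptive polynomial-tailed prior with contraction radius $(\sqrt{2+\omega}+\sqrt\omega)\sqrt{qL}$. The tail exponent $\alpha$ must approach $1$ as $\omega\to0$, and the signals must satisfy $\max_j|\theta_{0j}|\le(n/q)^{\omega/(5\alpha)}$. For point estimators, adaptation with the exact leading constant is known from \cite{ABDJ,JZ,SC}.

\subsection{Dirichlet-kernel priors}

Given $a\in(0,1]$ and a kernel $\mathcal K$, the prior of \cite{BPPD} is
\begin{equation}\label{eq:prior}
\theta_j=\phi_j\tau Z_j,\qquad \phi\sim\mathrm{Dir}(a,\dots,a),\qquad \tau\sim\mathrm{gamma}(na,1/2),\qquad Z_j\sim\mathcal K,
\end{equation}
with $\phi,\tau,Z_1,\dots,Z_n$ independent. We use two kernels, both normal scale mixtures:
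\[
\mathcal K(z)=\tfrac12e^{-|z|}\quad\text{(Laplace)},\qquad
\mathcal K(z)=\frac{2}{\pi(1+z^2)^2}\quad\text{(Student)}.
\]
The first gives the DL prior. The second is a rescaled $t_3$ density, and we call the result the Dirichlet--Student prior. The variables $x_j=\phi_j\tau/2$ are independent $\mathrm{gamma}(a,1)$. Hence, given $a$, the $\theta_j=2x_jZ_j$ are independent with a common density $\Pi_a$. We write $m_a=\Pi_a*\varphi$ for the marginal density of one observation.

\subsection{Choice of the Dirichlet parameter}

We study two choices of $a$, neither of which uses $q$. The \emph{hierarchical} choice gives $a$ the prior density
\begin{equation}\label{eq:hyper}
p(a)\propto e^{-na},\qquad 0<a\le1.
\end{equation}
Thus the total Dirichlet mass $na$ is a truncated standard exponential variable. This is the analogue of the $\mathrm{Beta}(1,n+1)$ prior in \cite{CV}. The \emph{plug-in} choice uses the posterior under \eqref{eq:prior} with $a=\hat k/n$, where
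\begin{equation}\label{eq:plugin}
\hat k=\max\big\{1\le k\le n:\ \#\{i:|y_i|>z_k\}\ge k-1\big\},\qquad z_k^2=2\log(8n/k).
\end{equation}
This is a step-up count of the type used in false discovery rate thresholding \cite{ABDJ}.

\section{Concentration properties of Dirichlet-kernel priors}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following hold whenever $1\le q\le c_0n$.
\begin{enumerate}
\item[(a)] For the hierarchical Dirichlet--Student posterior and $\Theta=l_0[q;n]$,
\[
0\le\sup_{\theta_0\in\Theta}\mathcal R(\theta_0)-R^*(n,q)\le Cq\log L.
\]
\item[(b)] For the plug-in DL posterior and $\Theta=l_0[q;n]$,
\begin{equation}\label{eq:DLrisk}
\Big|\sup_{\theta_0\in\Theta}\mathcal R(\theta_0)-R^*(n,q)-2^{7/4}qL^{1/4}\Big|\le Cq\log L.
\end{equation}
\item[(c)] For the hierarchical DL posterior and any $\delta\in(0,1]$, \eqref{eq:DLrisk} holds with
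\[
\Theta=\Big\{\theta_0\in l_0[q;n]:\ \sum_{j=1}^n\log(1+|\theta_{0j}|)\le(2-\delta)n\Big\}.
\]
\end{enumerate}
In each case, for every $M>0$,
\begin{equation}\label{eq:contract}
\sup_{\theta_0\in\Theta}E\,\bbP\big(\norm{\theta-\theta_0}>\sqrt{2qL}+M\sqrt q\mid y\big)\le C/M^2.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof}. Taking $M=L^{1/4}$ gives contraction at squared radius $\{2+o(1)\}qL$ for every sequence $1\le q=o(n)$, bounded sequences included. All three posteriors, and their means, are adaptively second-order minimax over the stated sets. The next theorem shows that the remainder in (a) has the best possible order.

\begin{theorem}\label{thm:price}
With the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ \inf_{\hat\theta}\ \max_{1\le q\le\log n}\
\frac{\sup_{\theta_0\in l_0[q;n]}E\norm{\hat\theta-\theta_0}^2-R^*(n,q)}{q\log\log(n/q)}\ \ge\ \frac12 .
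\]
\end{theorem}

The bound applies to posterior risks as well, by Jensen's inequality. We do not determine the best constant in front of $q\log L$, or whether a smaller remainder is possible if only large $q$ are considered.

We next return to a deterministic $a$, as in \cite{BPPD}. Below, a posterior probability is said to tend to one if its expectation does.

\begin{theorem}\label{thm:fixed}
Consider the DL prior with a fixed $a\in(0,1]$. For all $1\le q\le n$, $\theta_0\in l_0[q;n]$ and $M>0$,
\[
E\,\bbP\big(\norm{\theta-\theta_0}>\sqrt{2q\log(1/a)}+M\sqrt{q+na}\mid y\big)\le C/M^2.
\]
Conversely, let $a=a_n\to0$, $1\le q\le n/2$ and $\eta\in(0,1)$. If $\theta_0$ has $q$ entries equal to $\sqrt{(2-\eta)\log(1/a)}$ and the rest zero, then
\[
\bbP\big(\norm{\theta-\theta_0}^2\ge(2-2\eta)q\log(1/a)+cna\mid y\big)\to1.
\]
Consequently, for $q=o(n)$ and $a\to0$, the posterior contracts uniformly over $l_0[q;n]$ at squared radius $O(qL)$ if and only if $\log(1/a)=O(L)$ and $na=O(qL)$.
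\end{theorem}

For $a=n^{-(1+\beta)}$ the squared radius is therefore $\{2(1+\beta)+o(1)\}q\log n$, and for $a=1/n$ it is $\{2+o(1)\}q\log n$. Neither the bound on $\norm{\theta_0}$ nor the condition $q\gtrsim\log n$ is needed.

The theorem also corrects the range of Theorem 3.1 of \cite{BPPD}. That result is stated with $q\log(n/q)$, while its proof works with $q\log n$. The two have the same order when $q\le n^{1-\gamma}$ for some $\gamma>0$. When $\log(n/q)=o(\log n)$, for example $q\approx n/\log n$, the stated conclusion fails, since the vector in Theorem \ref{thm:fixed} satisfies $\norm{\theta_0}^2\le q\log^4n$.

Finally, we show that the restrictions in Theorem \ref{thm:main}(c) reflect real behaviour of the prior.

\begin{theorem}\label{thm:neg}
Consider the DL prior \eqref{eq:prior} with a hyperprior on $a\in(0,1]$.
\begin{enumerate}
\item[(a)] Let the hyperprior be arbitrary, and allow it to depend on $n$. Suppose the posterior contracts uniformly over $l_0[1;n]$ at squared radius $O(\log n)$. Then for every sequence $1\le q\le n/2$ and every $\eta\in(0,1)$ there are $\theta_0\in l_0[q;n]$ with
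\[
\bbP\big(\norm{\theta-\theta_0}^2\ge(2-\eta)q\log n\mid y\big)\to1.
\]
\item[(b)] Under \eqref{eq:hyper}, if $\delta>0$ and $\theta_0=(e^{(2+\delta)n},0,\dots,0)$, then
\[
\bbP\big(\norm{\theta-\theta_0}^2\ge n/\log n\mid y\big)\to1.
\]
\item[(c)] Under the uniform hyperprior, let $q\to\infty$ and $q=o(n)$. If $\theta_0$ has $q$ entries equal to $3\sqrt{2\log n}$ and the rest zero, then
\[
\bbP\big(\norm{\theta-\theta_0}^2\ge cq\exp(L^{1/4}/2)\mid y\big)\to1.
\]
\end{enumerate}
\end{theorem}

By (a), no hyperprior attains even the minimax rate over all the sets $l_0[q;n]$ with $q=o(n)$. The reason is that the tail of $\Pi_a$ contains the factor $|\theta|^{a/2}$, so a single enormous observation drives $a$ to the top of its support. The Student tail has no such factor. Part (b) shows that the constant $2$ in Theorem \ref{thm:main}(c) is sharp. Part (c) concerns the continuous analogue of the hyperprior used in the data analysis of \cite{BPPD}. It parallels the suboptimality of the empirical Bayes Laplace slab found in \cite{CM}. Theorems \ref{thm:price}--\ref{thm:neg} are proved in the Appendix.

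\subsection{Auxiliary results}

The four lemmas in this subsection are proved in the Appendix. The first describes $h$.

\begin{lemma}\label{lem:h}
For all sufficiently large $s\le t$:
\begin{enumerate}
\item[(i)] $t-\sqrt{2\log t}-1\le\sqrt{h(t)}\le t$. If $\mu=t-u$ attains the supremum defining $h(t)$, then $u>0$, $u^2=2\log t+O(1)$, $\mu\varphi(u)=2+o(1)$ and $h(t)=\mu^2+O(t/u)$.
\item[(ii)] $0\le h(t)-h(s)\le t^2-s^2$. If $t-s=O(s^{-1/2})$, then $h(t)-h(s)=t^2-s^2+O(1)$.
\end{enumerate}
\end{lemma}

To treat the kernels together, set $\chi=1$ and $g(y)=e^{-\sqrt{2|y|}}$ for the Laplace kernel, and $\chi=0$ and $g(y)=(1+|y|)^{-4}$ for the Student kernel. The symbol $\bbE$ is not needed: $E_a(\cdot\mid\cdot)$ denotes conditional expectation in the one-dimensional Bayesian model $\theta=2xZ$, $y=\theta+\epsilon$.

\begin{lemma}\label{lem:prior}
Uniformly in $0<a\le b\le1$:
\begin{enumerate}
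\item[(i)] $\int\theta^2\Pi_a(\theta)\,d\theta\le16a$, and $\Pi_b/\Pi_a$ is non-decreasing in $|\theta|$.
\item[(ii)] For $|\theta|\ge1$, $|(\log\Pi_a)'(\theta)|\le4$ and $ca|\theta|^{-1}g(\theta)\le\Pi_a(\theta)\le Cag(\theta)$. For the Laplace kernel, $\Pi_a(\theta)\asymp a|\theta|^{a/2-3/4}g(\theta)$ on this range.
\item[(iii)] $E_a(x\mid\theta)\le4+\chi\sqrt{|\theta|}$.
\end{enumerate}
\end{lemma}

The posterior behaves like a thresholding rule, and we now define the threshold. On $[3,\infty)$ let $F(y)=y^2/2+\log g(y)-3\log y$. Then $F(3)<0$ and $F'(y)\ge y/3$. So $F(t)=\log(1/a)$ has a unique root $t=t(a)$, which decreases in $a$. The defining equation gives, with $\ell=\log(1/a)$ and $a\le b$,
\begin{gather}
\sqrt{2\log(8/a)}\le t(a)\le\sqrt{2\ell}+C,\qquad t(a)^2-t(b)^2\le6\log(b/a),\label{eq:t1}\\
t(a)^2=2\ell+\chi2^{7/4}\ell^{1/4}+O(\log\ell)\qquad(a\to0).\label{eq:t2}
\end{gather}
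The next lemma applies to any mixture over $a$ and depends on it only through its mean. The use of a log-Lipschitz tail follows \cite{JS}.

\begin{lemma}\label{lem:post}
Let $H$ be a probability measure on $(0,1]$ with mean $\bar a$. Let $\Pi=\int\Pi_a\,dH(a)$ and $m=\Pi*\varphi$, and let $Q_y$ be the posterior under the prior $\Pi$ given one observation $y$. Then:
\begin{enumerate}
\item[(i)] $m/\varphi$ is non-decreasing in $|y|$, and $e^{-8\bar a}\varphi\le m\le\varphi+C\bar ag$.
\item[(ii)] $\int_{|\theta|>1}(\theta-y)^2\,dQ_y\le C$ and $y\int_{|\theta|\le1}\theta\,dQ_y\ge0$.
\item[(iii)] If $|y|>t(\bar a)$, then $Q_y(|\theta|\le1)\le C/y^2$. If also $|y|\ge C$, then $m(y)\asymp\Pi(y)$.
\item[(iv)] $c\bar a\le Q_y(|\theta|>1)\le\int\theta^2\,dQ_y\le C\bar a(1+y^2)g(y)/\varphi(y)$.
\end{enumerate}
\end{lemma}

The last lemma describes how one observation affects the likelihood of $a$.

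\begin{lemma}\label{lem:lik}
There are constants $c_2>0$ and $K\ge1$, with $2Kc_2\le1$, such that:
\begin{enumerate}
\item[(i)] $m_b(y)\ge e^{-8b}m_a(y)$ for all $y$ and $0<a\le b\le1$.
\item[(ii)] $m_b(y)\ge e\,m_{a'}(y)$ whenever $a'\le a\le c_2$, $Ka\le b\le1$ and $|y|>t(a)$.
\item[(iii)] $a\,\partial_a\log m_a(y)\le C+\frac12\chi a\log(1+|y|)$. Also, $a|\partial_am_a(y)|$ and $a\int|\partial_am_a(y)|\,dy$ are at most $C$.
\item[(iv)] If $f$ is bounded, even and non-increasing in $|y|$, then $\int f(y)\,\partial_am_a(y)\,dy\le0$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take $c_0$ small, so that $L$ is large. The first step controls $a$ using all observations except $y_j$.

\begin{lemma}\label{lem:loo}
In each case of Theorem \ref{thm:main}, for every $j$ there are functions $A_j^-\le A_j^+$ of $(y_i)_{i\ne j}$ with the following properties. The marginal posterior of $\theta_j$ is $Q_{y_j}$ for a data-dependent mixture with mean $\bar a\in[A_j^-,A_j^+]$, and, for absolute constants $c_1,C_1$:
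\begin{enumerate}
\item[(i)] $EA_j^+\le Cq/n$ for all $\theta_0\in\Theta$.
\item[(ii)] $A_j^-\ge c_1/n$.
\item[(iii)] If $a\le c_1$ and $\#\{i\ne j:|y_i|>t(a)\}\ge C_1na$, then $A_j^-\ge a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The hierarchical choice.} For $I\subset\{1,\dots,n\}$ let $p_I(a)\propto e^{-na}\prod_{i\in I}m_a(y_i)$ be the posterior density of $a$ given $(y_i)_{i\in I}$. Take $I=\{i:i\ne j\}$. By Bayes' formula, the marginal posterior of $\theta_j$ is $Q_{y_j}$ with mixing density $p_I$. Let $A_j^-=A_j^+=A$ be the mean of $p_I$.

Since $p_I$ is bounded, $\int_0^1(ap_I)'\,da=p_I(1)\ge0$. Expanding the derivative gives
\begin{equation}\label{eq:ibp}
nA\le1+\sum_{i\in I}U_i,\qquad U_i=\int_0^1a\,\partial_a\log m_a(y_i)\,p_I(a)\,da.
\end{equation}
We claim that $EU_i\le0$ when $\theta_{0i}=0$. Let $\tilde p=p_{I\setminus\{i\}}$ and $\tilde m=\int m_a\tilde p(a)\,da$. Neither depends on $y_i$, and $p_I(a)=\tilde p(a)m_a(y_i)/\tilde m(y_i)$. Integrating over $y_i\sim\varphi$ with the other observations fixed gives
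\[
E\{U_i\mid(y_l)_{l\ne i}\}=\int_0^1a\,\tilde p(a)\int\frac{\varphi(y)}{\tilde m(y)}\,\partial_am_a(y)\,dy\,da.
\]
Fubini's theorem applies by Lemma \ref{lem:lik}(iii). By Lemma \ref{lem:post}(i), $\varphi/\tilde m$ is bounded and non-increasing in $|y|$. The inner integral is therefore non-positive by Lemma \ref{lem:lik}(iv), which proves the claim.

For $i\in S_0$, Lemma \ref{lem:lik}(iii) and $\log(1+|y_i|)\le\log(1+|\theta_{0i}|)+|\epsilon_i|$ give
\[
U_i\le C+|\epsilon_i|+\tfrac12\chi A\log(1+|\theta_{0i}|).
\]
Taking expectations in \eqref{eq:ibp},
\[
\Big\{n-\frac\chi2\sum_i\log(1+|\theta_{0i}|)\Big\}EA\le1+Cq.
\]
The factor in braces is $n$ in case (a) and at least $\delta n/2$ in case (c). This proves (i).

By Lemma \ref{lem:lik}(i), $p_I(b)\ge e^{-9nb}p_I(a')$ for $a'\le b$. Hence $[1/(2n),1/n]$ has at least $e^{-9}$ times the mass of $(0,1/(2n)]$, which proves (ii).

Now suppose $a\le c_2$ and that $N\ge18Kna$ of the $|y_i|$, $i\in I$, exceed $t(a)$. For $a'\le a$ and $b\in[Ka,2Ka]$, parts (i) and (ii) of Lemma \ref{lem:lik} give $p_I(b)\ge e^{N-9nb}p_I(a')\ge p_I(a')$. Thus $(0,a]$ has mass at most $1/2$, which proves (iii).

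\emph{The plug-in choice.} The count $\hat k$ is non-decreasing in each $|y_i|$. Let $nA_j^-$ and $nA_j^+$ be its values when $y_j$ is replaced by $0$ and by $\infty$, respectively. Property (ii) holds because $\hat k\ge1$. For (iii) put $k=\lceil na\rceil$. By \eqref{eq:t1}, $z_k\le t(a)$. So, with $C_1\ge1$, at least $k-1$ observations other than $y_j$ exceed $z_k$ in absolute value, and $nA_j^-\ge k$.

For (i), suppose $nA_j^+=k\ge2q+4$. Then at least $k-q-2\ge k/2$ null observations exceed $z_k$ in absolute value. Their number is binomial with mean at most $ne^{-z_k^2/2}=k/8$, so this event has probability at most $(e/4)^{k/2}$. Summing over $k$ gives $E(nA_j^+)\le Cq$.
\end{proof}

\paragraph{Bounds for one coordinate.} Let $Q$ be the marginal posterior of $\theta_j$ and put $\mu=\theta_{0j}$. If $\mu=0$, Lemma \ref{lem:post}(iv) and the independence of $A_j^+$ and $y_j$ give
\begin{equation}\label{eq:null}
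E\int\theta_j^2\,dQ\le C\,EA_j^+\int(1+y^2)g(y)\,dy\le C\,EA_j^+.
\end{equation}
For general $\mu$, parts (ii) and (iii) of Lemma \ref{lem:post} give
\begin{align*}
\int_{|\theta_j|>1}(\theta_j-\mu)^2\,dQ&\le C+2\epsilon_j^2,\\
\int_{|\theta_j|\le1}(\theta_j-\mu)^2\,dQ&\le\mu^2Q(|\theta_j|\le1)+1+2|\mu|\ind\{\mu y_j\le0\},\\
Q(|\theta_j|\le1)&\le\ind\{|y_j|\le t(A_j^-)\}+C/(1+y_j^2).
\end{align*}
We have $|\mu|\Phi(-|\mu|)\le1$, and $\mu^2E(1+y_j^2)^{-1}\le4$ because $\mu^2\le2y_j^2+2\epsilon_j^2$. Put $P_j=P\{|y_j|\le t(A_j^-)\}$. It follows that, for every $s\ge1$,
\begin{align}
E\int(\theta_j-\mu)^2\,dQ&\le\mu^2P_j+C,\label{eq:sig1}\\
E\int(|\theta_j-\mu|-s)_+^2\,dQ&\le(|\mu|+1-s)_+^2P_j+C.\label{eq:sig2}
\end{align}
For \eqref{eq:sig2} we used $(|\theta_j-\mu|-s)_+\le(|\mu|+1-s)_+\le|\mu|$ when $|\theta_j|\le1$.

\paragraph{Ranking the signals.} As in \cite{ABDJ,SC}, we give each signal a threshold that depends on its rank. Relabel so that $\mu_k=|\theta_{0k}|$ is non-increasing. For $k\le q$ set
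\[
L_k=\log(n/k),\qquad a_k=\frac{k}{nL_k^3},\qquad t_k=t(a_k/2).
\]
We claim that
\begin{equation}\label{eq:rank}
E\int(\theta_k-\theta_{0k})^2\,dQ\le h(t_k)+C,\qquad E\int(|\theta_k-\theta_{0k}|-t_k)_+^2\,dQ\le C.
\end{equation}
If $\mu_k^2\le h(t_k)$, both bounds follow from \eqref{eq:sig1}, \eqref{eq:sig2} and $h(t_k)\le t_k^2$. So assume $\mu_k^2>h(t_k)$. We first show that
\begin{equation}\label{eq:bad}
P(A_k^-<a_k/2)\le C/\log n.
\end{equation}

If $k\le L_k^2$, then $a_k\le1/(nL_k)\le c_1/n$, and the probability is zero by Lemma \ref{lem:loo}(ii). Let $k>L_k^2$ and put $u_0=\sqrt{2\log t_k}$. By Lemma \ref{lem:h}(i), every $i<k$ has $\mu_i\ge t_k-u_0-1$, so
\[
P(|y_i|>t_k)\ge\bar\Phi(u_0+1)\ge\varphi(u_0+2)\ge ce^{-u_0^2}\ge c/L_k.
\]
The number $N$ of $i<k$ with $|y_i|>t_k$ is a sum of independent indicators, and $EN\ge ck/L_k\ge2C_1na_k$. Since $t_k\ge t(a_k)$, Lemma \ref{lem:loo}(iii) and Chebyshev's inequality give
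\[
P(A_k^-<a_k/2)\le P(N<EN/2)\le CL_k/k.
\]
Finally, $k/L_k\ge\max(L_k,\sqrt k)\ge c\log n$. This proves \eqref{eq:bad}.

By \eqref{eq:bad}, Lemma \ref{lem:loo}(ii) and the independence of $A_k^-$ and $y_k$,
\[
P_k\le\Phi(t_k-\mu_k)+\frac C{\log n}\,\Phi\{t(c_1/n)-\mu_k\}.
\]
The second term, multiplied by $\mu_k^2$, is at most $Ch\{t(c_1/n)\}/\log n\le C$. The first term satisfies $\mu_k^2\Phi(t_k-\mu_k)\le h(t_k)$ and $(\mu_k+1-t_k)_+^2\Phi(t_k-\mu_k)\le C$. Now \eqref{eq:sig1} and \eqref{eq:sig2} give \eqref{eq:rank}.

\paragraph{The upper bounds.} By \eqref{eq:t1}, $0\le t_k^2-t_q^2\le C\log(q/k)$. Since $\sum_{k\le q}\log(q/k)\le q$, Lemma \ref{lem:h}(ii) yields
\[
\sum_{k\le q}t_k^2\le q(t_q^2+C),\qquad \sum_{k\le q}h(t_k)\le q\{h(t_q)+C\}.
\]
By \eqref{eq:t2}, $t_q^2=2L+\chi2^{7/4}L^{1/4}+O(\log L)$. Hence $h(t_q)\le\varrho(L)+\chi2^{7/4}L^{1/4}+C\log L$, again by Lemma \ref{lem:h}(ii). The coordinates $j>q$ contribute at most $Cq$ in total, by \eqref{eq:null} and Lemma \ref{lem:loo}(i). Together with Proposition \ref{prop:minimax}, this proves (a) and the upper bounds in (b) and (c).

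For \eqref{eq:contract}, the triangle inequality gives $\norm{\theta-\theta_0}\le(\sum_{k\le q}t_k^2)^{1/2}+\xi$, where
\[
\xi^2=\sum_{k\le q}(|\theta_k-\theta_{0k}|-t_k)_+^2+\sum_{j>q}\theta_j^2.
\]
The first term is at most $\sqrt{2qL}+C\sqrt q$. By \eqref{eq:null} and \eqref{eq:rank}, $E\int\xi^2\,d\bbP(\cdot\mid y)\le Cq$. Therefore
\[
E\int\big(\norm{\theta-\theta_0}-\sqrt{2qL}\big)_+^2\,d\bbP(\theta\mid y)\le Cq,
\]
and Markov's inequality gives \eqref{eq:contract}.

\paragraph{The lower bounds in (b) and (c).} Let $s^2=2L+2^{7/4}L^{1/4}-8\log L$, and let $\mu\le s$ attain $h(s)$. Take $\theta_0$ with $q$ entries equal to $\mu$ and the rest zero. It belongs to $\Theta$, since $q\log(1+\mu)\le n$ for small $c_0$.

Fix $j\in S_0$ and consider the event $\{A_j^+\le L^2q/n,\ |y_j|\le s\}$. By Lemma \ref{lem:loo}(i) and independence, it has probability at least $(1-C/L^2)\{\Phi(s-\mu)-\Phi(-s)\}$. We have $s^2/2-\sqrt{2s}=L-4\log L+o(1)$, and $y^2/2-\sqrt{2y}$ increases for $y\ge1$. So on this event Lemma \ref{lem:post}(iv) gives $\int\theta_j^2\,dQ\le C/L$, and hence $\int(\theta_j-\mu)^2\,dQ\ge\mu^2-C$. It follows that
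\[
\mathcal R(\theta_0)\ge q\{h(s)-C\}\ge q\{\varrho(L)+2^{7/4}L^{1/4}-C\log L\},
\]
where the last step uses the second part of Lemma \ref{lem:h}(ii). Proposition \ref{prop:minimax} completes the proof. \qed

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:h}}

Write $\sqrt{h(t)}=\sup_u(t-u)\sqrt{\Phi(u)}$. The choice $u_0=\sqrt{2\log t}$ has $\bar\Phi(u_0)\le1/t$, so $\sqrt{h(t)}\ge t-u_0-1$. For $u\le0$ and $t\ge3$,
\[
(t-u)^2\Phi(u)\le\tfrac12t^2e^{2|u|/3-u^2/2}\le\tfrac23t^2.
\]
So for large $t$ every maximizer lies in $(0,u_0+1]$, and $h(t)\le t^2$. The stationarity condition is $\mu\varphi(u)=2\Phi(u)$. It gives $\varphi(u)\asymp1/t$. Hence $u^2=2\log t+O(1)$ and $\bar\Phi(u)=O\{1/(tu)\}$, which proves (i).

The function $\sqrt h$ is non-decreasing and $1$-Lipschitz, so $0\le h(t)-h(s)\le(t-s)(t+s)$. If $u$ is a maximizer for $s$, then
\[
h(t)-h(s)\ge2(t-s)(s-u)\Phi(u)=t^2-s^2-(t-s)^2-O\{(t-s)u\}.
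\]
This proves (ii). \qed

\subsection*{Proof of Lemma \ref{lem:prior}}

We have $\int\theta^2\Pi_a=4a(a+1)\int z^2\mathcal K(z)\,dz$, and the kernels have variances $2$ and $1$. This gives the moment bound.

A positive function $k$ is TP$_2$ if $k(u,v)k(u',v')\ge k(u,v')k(u',v)$ whenever $u\le u'$ and $v\le v'$. If $k_1,k_2$ are TP$_2$, so is $\int k_1(u,v)k_2(v,w)\,d\sigma(v)$ for any measure $\sigma$ \cite{Karlin}. The function $x^a$ is TP$_2$ in $(a,x)$. The function $\mathcal K(\theta/2x)$ is TP$_2$ in $(x,\theta)\in(0,\infty)^2$, because $v\mapsto\log\mathcal K(e^v)$ is concave. Hence $\Pi_a(\theta)$ is TP$_2$ in $(a,|\theta|)$, which completes (i).

Put $\kappa=|\theta|/2$, and note that $1/\Gamma(a)\asymp a$. For the Laplace kernel,
\[
4\Gamma(a)\Pi_a(\theta)=\int_0^\infty x^{a-2}e^{-x-\kappa/x}\,dx=\kappa^{(a-1)/2}\int_{\mathbb R}e^{(a-1)v-2\sqrt\kappa\cosh v}\,dv.
\]
We have $\cosh v-1\ge v^2/2$ for all $v$, and $\cosh v-1\le v^2$ for $|v|\le1$. So for $\kappa\ge1/2$ the last integral is of order $\kappa^{-1/4}e^{-2\sqrt\kappa}$, uniformly in $a$. This gives the tail estimates.

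The derivatives of $x^ae^{-x-\kappa/x}$ and $x^{a-1}e^{-x-\kappa/x}$ integrate to zero. Thus
\[
E_a(x^2\mid\theta)=aE_a(x\mid\theta)+\kappa,\qquad \kappa E_a(x^{-1}\mid\theta)=E_a(x\mid\theta)+1-a.
\]
The first identity gives $E_a(x\mid\theta)\le1+\sqrt\kappa$. The second then gives $|(\log\Pi_a)'|=\frac12E_a(x^{-1}\mid\theta)\le4$ for $\kappa\ge1/2$.

For the Student kernel,
\[
\pi\Gamma(a)\Pi_a(\theta)=\int_0^\infty x^{a+2}e^{-x}(x^2+\kappa^2)^{-2}\,dx.
\]
For $\kappa\ge1/2$, the factor $(x^2+\kappa^2)^{-2}$ lies between $\kappa^{-4}(1+4x^2)^{-2}$ and $\kappa^{-4}$. Its logarithmic derivative in $\theta$ is at most $4/|\theta|$ in absolute value. This gives (ii). The factor decreases in $x$, so given $\theta$ the variable $x$ is stochastically smaller than $\mathrm{gamma}(a+3,1)$. This gives (iii). \qed

\subsection*{Proof of Lemma \ref{lem:post}}

By symmetry, $m(y)/\varphi(y)=\int\cosh(y\theta)e^{-\theta^2/2}\Pi(\theta)\,d\theta$. This increases in $|y|$, and at $y=0$ it is at least $e^{-8\bar a}$ by Jensen's inequality and Lemma \ref{lem:prior}(i). For $|\theta|\le1$ we have $\cosh(y\theta)\le1+\theta^2\cosh y$. Hence
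\begin{equation}\label{eq:spike}
\int_{|\theta|\le1}\varphi(y-\theta)\Pi(\theta)\,d\theta\le\varphi(y)(1+16\bar a\cosh y).
\end{equation}
Let $\tilde\Pi(\theta)=\Pi(\max\{|\theta|,1\})$. By Lemma \ref{lem:prior}(ii), $\log\tilde\Pi$ is $4$-Lipschitz on $\mathbb R$ and $\tilde\Pi\le C\bar ag$. The set $\{|\theta|>1\}$ contains an interval of length one within distance $2$ of $y$. Therefore
\begin{equation}\label{eq:slab}
c\tilde\Pi(y)\le\int_{|\theta|>1}\varphi(y-\theta)\Pi(\theta)\,d\theta\le\int_{|\theta|>1}\{1+(\theta-y)^2\}\varphi(y-\theta)\Pi(\theta)\,d\theta\le C\tilde\Pi(y).
\end{equation}
Since $\varphi(y)\cosh y\le Cg(y)$, \eqref{eq:spike} and \eqref{eq:slab} complete (i). The first claim in (ii) follows from \eqref{eq:slab}. The second holds because $y\theta\sinh(y\theta)\ge0$.

For $|y|>t(\bar a)$, divide \eqref{eq:spike} by $m(y)\ge c\bar a|y|^{-1}g(y)$. This gives
\[
Q_y(|\theta|\le1)\le Cy^{-2}e^{-F(|y|)}(1/\bar a+\cosh y)\le C/y^2.
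\]
When this bound is at most $1/2$, \eqref{eq:slab} shows that $m(y)\asymp\Pi(y)$. This proves (iii).

For (iv), the contribution of $|\theta|\le1$ to $\int\theta^2\varphi(y-\theta)\Pi(\theta)\,d\theta$ is at most $16\bar a\varphi(y)\cosh y$. The remainder is at most $C(1+y^2)\tilde\Pi(y)$ by \eqref{eq:slab}. Dividing by $m\ge e^{-8}\varphi$ gives the upper bound. Finally, $\cosh(y\theta)$ is TP$_2$ on $(0,\infty)^2$, so
\begin{equation}\label{eq:mono}
\text{the law of $|\theta|$ under $Q_y$ is stochastically increasing in $|y|$.}
\end{equation}
Thus $Q_y(|\theta|>1)\ge Q_0(|\theta|>1)\ge\int_1^2e^{-\theta^2/2}\Pi(\theta)\,d\theta\ge c\bar a$. \qed

\subsection*{Proof of Lemma \ref{lem:lik}}

Let $Q_y$ be the posterior under $\Pi_a$. Then $m_b(y)/m_a(y)=\int(\Pi_b/\Pi_a)\,dQ_y$. By Lemma \ref{lem:prior}(i) and \eqref{eq:mono}, this is at least $m_b(0)/m_a(0)\ge e^{-8b}$, which is (i).

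If $a$ is small and $|y|>t(a)$, Lemma \ref{lem:post}(iii) gives $Q_y(|\theta|>1)\ge1/2$. Hence $m_b(y)/m_a(y)\ge\frac12\Pi_b(1)/\Pi_a(1)\ge cb/a$. Since $m_a\ge e^{-8}m_{a'}$, (ii) follows for large $K$ and small $c_2$.

Let $\Psi$ be the digamma function. Differentiating the gamma density gives
\[
\partial_a\log m_a(y)=E_a\{\log x-\Psi(a)\mid y\}.
\]
Here $-a\Psi(a)=1-a\Psi(1+a)\le2$. Lemma \ref{lem:post}(ii) gives $E_a(|\theta|\mid y)\le|y|+C$. So, by Jensen's inequality and Lemma \ref{lem:prior}(iii), $E_a(\log x\mid y)\le C+\frac12\chi\log(1+|y|)$. This is the first claim in (iii). The other two follow from
\[
aE_a|\log x-\Psi(a)|\le a\sqrt{\Psi'(a)}\le2,
\]
because the density of $y$ given $x$ is bounded by $\varphi(0)$ and integrates to one.

For (iv), $f*\varphi$ is even and non-increasing in $|\theta|$, and $|\theta|=2x|Z|$ is stochastically increasing in $a$. So $\int fm_a=\int(f*\varphi)\Pi_a$ is non-increasing in $a$. \qed

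\subsection*{Proof of Proposition \ref{prop:minimax}}

The expansion of $\varrho$ follows from Lemma \ref{lem:h}(i). For the upper bound, use hard thresholding at $t=\sqrt{2L+\log L}$. Its risk is at most $h(t)+1$ at any coordinate, and is $2\{t\varphi(t)+\bar\Phi(t)\}\le Cq/n$ at a zero coordinate.

For the lower bound we first study a scalar problem, which is used again in the next proof. For large $\ell$, let $t^2=2\ell+\log\ell$, and let $\mu=t-u$ attain $h(t)=\varrho(\ell)$. Put $r(y)=e^{\mu y-\mu^2/2}$, and write $E^{\mu}$ and $E^{0}$ for expectation under $\mathrm N(\mu,1)$ and $\mathrm N(0,1)$. Pointwise minimization gives, for $w>0$,
\[
B(w):=\inf_d\big[E^\mu\{d(y)-\mu\}^2+wE^0d(y)^2\big]=\mu^2E^\mu\frac{w}{w+r(y)}.
\]
We claim that, uniformly for $|\log w-\ell|\le\log\ell$,
\begin{equation}\label{eq:B}
B(w)\ge\varrho(\ell)-C(1+|\log w-\ell|),\qquad E^\mu\min(1,r/w)\le C/\sqrt\ell.
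\end{equation}

Indeed, $r(\mu+\epsilon)/w=e^{\mu(\epsilon-v)}$ with $v=\mu^{-1}\log w-\mu/2$. By Lemma \ref{lem:h}(i), $u^2=\log\ell+O(1)$, so
\begin{equation}\label{eq:mu}
2\ell=\mu^2+2\mu u+O(1),\qquad v=u+\{\log w-\ell+O(1)\}/\mu.
\end{equation}
In particular $u|v-u|\to0$, so $\varphi\asymp1/\mu$ between $u$ and $v$. Direct integration gives
\[
E^\mu\min(1,r/w)=\bar\Phi(v)+e^{\mu^2/2-\mu v}\bar\Phi(\mu-v)\le\bar\Phi(v)+\frac{\varphi(v)}{\mu-v}=\bar\Phi(v)+O(\mu^{-2}).
\]
This proves the second part of \eqref{eq:B}. Since $w/(w+r)\ge1-\min(1,r/w)$, it also gives $B(w)\ge\mu^2\Phi(v)-C$. The first part then follows from $\mu^2|\Phi(v)-\Phi(u)|\le C\mu|v-u|$.

Now take $\ell=L$. Form $q$ blocks of $n'=\lfloor n/q\rfloor$ coordinates. Independently in each block, place one entry equal to $\mu$ at a uniformly chosen position. The Bayes risk of a block is $\mu^2$ times the expected posterior probability of the wrong positions. It equals
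\[
\mu^2E\frac{\Sigma}{\Sigma+r(\mu+\epsilon_1)},\qquad \Sigma=\sum_{i=2}^{n'}r(\epsilon_i).
\]
The variables $r(\epsilon_i)\ind\{\epsilon_i\le\mu\}$ have mean $1/2$ and second moment at most $e^{\mu^2/2}$. With $w=(n'-1)/4$, Chebyshev's inequality and \eqref{eq:mu} give $P(\Sigma<w)\le Ce^{\mu^2/2}/n'\le Ce^{-\mu u}$. So the Bayes risk of a block is at least $(1-Ce^{-\mu u})B(w)\ge\varrho(L)-C$, by \eqref{eq:B}. \qed

\subsection*{Proof of Theorem \ref{thm:price}}

The argument is in the spirit of constrained risk inequalities \cite{BL}. We compare two sparsity levels that the data cannot distinguish but that call for different thresholds.

Let $\ell=\log n$, and take $\mu$, $r$ and $B$ as in the preceding proof. Fix $\eta>0$. Suppose that, for infinitely many $n$, some estimator has risk at most $R^*(n,q)+\eta q\log\ell$ on $l_0[q;n]$ for every $1\le q\le\ell$. It suffices to show that $\eta\ge1/2$. By Proposition \ref{prop:minimax} and Lemma \ref{lem:h}(ii), this risk bound is at most
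\begin{equation}\label{eq:assumed}
q\{\varrho(\ell)-2\log q+\eta\log\ell+C\}.
\end{equation}
We only use means in $\{0,\mu\}^n$, so we may project the estimator onto $[0,\mu]^n$.

Put $\lambda_1=(\log\ell)^2$ and $\lambda_2=\sqrt\ell/\log\ell$. For $i=1,2$, consider the prior whose coordinates independently equal $\mu$ with probability $\lambda_i/n$ and are zero otherwise. Let $\lambda_i\beta_i$ be the average risk of the estimator under this prior.

The number $k$ of non-zero entries is binomial with mean $\lambda_i$. The event $k=0$ contributes $O(\ell e^{-\lambda_i})=o(1)$ to the average risk. The event $k>\ell$ has probability at most $(e\lambda_i/\ell)^\ell$, which is smaller than any power of $1/n$. It is negligible both for the loss, which is at most $n\mu^2$, and for the expression \eqref{eq:assumed}. Averaging \eqref{eq:assumed} over $k$ and using the convexity of $k\log k$ gives $\beta_i\le\varrho(\ell)-2\log\lambda_i+\eta\log\ell+C$. Thus
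\begin{equation}\label{eq:up}
\beta_1+\beta_2\le2\varrho(\ell)-\{1-2\eta-o(1)\}\log\ell.
\end{equation}

Let $\nu_i$ be the marginal law of $y_{-j}=(y_l)_{l\ne j}$ under the $i$th prior. Put $w_i=n/\lambda_i-1$ and
\[
f_{ij}(y_{-j})=E^\mu\{\hat\theta_j(\cdot,y_{-j})-\mu\}^2+w_iE^0\hat\theta_j(\cdot,y_{-j})^2.
\]
Then $\beta_i=n^{-1}\sum_j\int f_{ij}\,d\nu_i$. Pointwise, $f_{ij}\ge B(w_i)$ and $f_{1j}+f_{2j}\ge2B(\bar w)$, where $\bar w=(w_1+w_2)/2$. Let $\gamma_n$ be the total variation distance between $\nu_1$ and $\nu_2$. Splitting off their common part, which has mass $1-\gamma_n$, gives
\begin{equation}\label{eq:low}
\beta_1+\beta_2\ge2(1-\gamma_n)B(\bar w)+\gamma_n\{B(w_1)+B(w_2)\}.
\end{equation}

For $p=\lambda_i/n$, the squared Hellinger distance between the marginal law of one observation and $\mathrm N(0,1)$ is
\[
E^0\big(\sqrt{1+p(r-1)}-1\big)^2\le p^2+E^0\min(p^2r^2,pr)=p^2+pE^\mu\min(1,pr)\le Cp/\sqrt\ell,
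\]
by \eqref{eq:B}. Squared Hellinger distance is subadditive over products, and $\lambda_i/\sqrt\ell\to0$. Hence $\gamma_n\to0$.

We have $|\log\bar w-\ell|=o(\log\ell)$ and $|\log w_i-\ell|\le\log\ell$. So \eqref{eq:B} and \eqref{eq:low} give $\beta_1+\beta_2\ge2\varrho(\ell)-o(\log\ell)$. Comparison with \eqref{eq:up} shows that $\eta\ge1/2$. \qed

\subsection*{Proof of Theorem \ref{thm:fixed}}

The bounds \eqref{eq:null} and \eqref{eq:sig2} hold with $A_j^-=A_j^+=a$. With $s=t(a)$, the right side of \eqref{eq:sig2} is at most $C$. The argument for \eqref{eq:contract}, together with \eqref{eq:t1}, gives
\[
E\int\big(\norm{\theta-\theta_0}-\sqrt{2q\log(1/a)}\big)_+^2\,d\bbP(\theta\mid y)\le C(q+na),
\]
and the upper bound follows.

For the converse we prove two facts that hold under any hyperprior on $(0,1]$, including a point mass. First, given $a$ and $y$, the $\theta_j$ are independent, and each satisfies $|\theta_j|>1$ with probability at least $ca$ by Lemma \ref{lem:post}(iv). If $|S_0|\le n/2$, Chebyshev's inequality gives, for every $b\in(0,1]$,
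\begin{equation}\label{eq:N}
\bbP\Big(\sum_{j\notin S_0}\theta_j^2<cnb\ \Big|\ y\Big)\le\bbP(a<b\mid y)+\frac C{nb}.
\end{equation}

Second, suppose the hyperprior is supported on $(0,b]$ with $b\to0$, and the $q$ non-zero entries of $\theta_0$ equal $\sqrt{(2-\eta)\log(1/b)}$. For $j\in S_0$, we have $y_j^2\le(2-\eta/2)\log(1/b)$ with probability tending to one. On this event Lemma \ref{lem:post}(iv) gives $\bbP(|\theta_j|>1\mid y)\le Cb^{\eta/4}\log(1/b)\to0$. By Markov's inequality, the fraction of $j\in S_0$ with $|\theta_j|>1$ tends to zero in probability. Hence
\begin{equation}\label{eq:S}
\bbP\Big(\sum_{j\in S_0}(\theta_j-\theta_{0j})^2\ge(2-\tfrac32\eta)q\log(1/b)\ \Big|\ y\Big)\to1.
\end{equation}

Take $b=a$. When $na\le\sqrt{\log(1/a)}$, \eqref{eq:S} alone gives the stated lower bound. Otherwise $na\to\infty$, and we combine \eqref{eq:S} with \eqref{eq:N}. The last assertion of the theorem follows from the upper and lower bounds. \qed

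\subsection*{Proof of Theorem \ref{thm:neg}}

(a) Let $a^*$ be the largest point in the support of the hyperprior $H$, and put $b=a^*/2$ and $b'=3a^*/4$. Let $a\le b$ and $a'\ge b'$. Lemma \ref{lem:lik}(i) gives $m_a(y_i)\le e^8m_{a'}(y_i)$ for every $i$. For large $y_1$, the same lemma with Lemmas \ref{lem:prior}(ii) and \ref{lem:post}(iii) gives
\[
\frac{m_a(y_1)}{m_{a'}(y_1)}\le e^{16}\frac{m_b(y_1)}{m_{b'}(y_1)}\le Cy_1^{-a^*/8}.
\]
Thus $\bbP(a\le b\mid y)\le Ce^{8n}y_1^{-a^*/8}/H([b',1])$ for large $y_1$. For each $n$ we can therefore choose $\theta_0=(\theta_{01},0,\dots,0)$ with $\theta_{01}$ so large that $E\,\bbP(a\le b\mid y)\le1/n$. By \eqref{eq:N}, the assumed contraction forces $a^*=O(n^{-1}\log n)$. Now apply \eqref{eq:S} with $b$ a large multiple of $n^{-1}\log n$ and with $\eta/2$ in place of $\eta$.

For (b) and (c) we need the bound
\begin{equation}\label{eq:KL}
D(a):=\int\varphi\log(\varphi/m_a)\le Ca\exp\{-\log^{1/4}(1/a)\}\qquad(a\le1/e).
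\end{equation}
To prove it, put $v=m_a/\varphi$ and $T=\sqrt{\log(1/a)}$, so that $D(a)=\int\varphi\,(v-1-\log v)$. By Lemma \ref{lem:post}(i), $v-1-\log v\le C(v-1)^2\le Ca^2e^{y^2}$, and also $v-1-\log v\le Cag/\varphi+8a$. Use the first bound for $|y|\le T$ and the second for $|y|>T$. This gives $D(a)\le Ca^{3/2}T+Cae^{-\sqrt T}$, which implies \eqref{eq:KL}.

Let $a_0\to0$, and let $b=K'a_0$ for a constant $K'\ge K$. With $p$ the hyperprior density, put
\[
G(a)=p(a)\prod_{j\in S_0}m_a(y_j),\qquad W(a)=\prod_{j\notin S_0}\frac{m_a(y_j)}{\varphi(y_j)},\qquad D_n=\sup_{b\le a\le2b}D(a).
\]
Suppose that, with probability tending to one,
\begin{equation}\label{eq:G}
\sup_{a\le a_0}G(a)\le e^{-T_n}\inf_{b\le a\le2b}G(a),\qquad\text{where }\frac{T_n}{1+nD_n}\to\infty.
\end{equation}
On this event $\bbP(a\le a_0\mid y)\le e^{-T_n}U/V$, where $U=b^{-1}\int_0^{a_0}W$ and $V=b^{-1}\int_b^{2b}W$. We have $EU\le1$ and $EV=1$, and Jensen's inequality gives $E\log V\ge-nD_n$. Hence $E(\log U)_+\le1$ and $E(\log V)_-\le1+nD_n$. By Markov's inequality, $\bbP(a\le a_0\mid y)\to0$. If also $na_0\to\infty$, then \eqref{eq:N} gives
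\[
\bbP(\norm{\theta-\theta_0}^2\ge cna_0\mid y)\to1.
\]
It remains to verify \eqref{eq:G} in each case.

(b) Take $a_0=(\log n)^{-1/2}$ and $K'\ge2+8/\delta$. With probability tending to one, $y_1\ge e^{(2+\delta/2)n}$. For $a\le a_0$ and $a'\in[b,2b]$, the lemmas used in (a) give
\[
\frac{G(a)}{G(a')}\le Ce^{na'}y_1^{-(a'-a_0)/2}\le C\exp\{-\delta nb/4+(1+\delta/4)na_0\}\le Ce^{-\delta nb/8}.
\]
By \eqref{eq:KL}, $D_n=o(b)$, so \eqref{eq:G} holds with $T_n=\delta nb/16$. Finally, $cna_0\ge n/\log n$ for large $n$.

(c) Take $a_0=(q/n)\exp(L^{1/4}/2)$ and $K'=K$. By \eqref{eq:t1}, $t(a_0)\le\sqrt{2\log n}+C$. So, with probability tending to one, $|y_j|>t(a_0)$ for all $j\in S_0$. Lemma \ref{lem:lik}(ii) then gives the inequality in \eqref{eq:G} with $T_n=q$. By \eqref{eq:KL},
\[
nD_n\le Cq\exp\{L^{1/4}/2-(1-o(1))L^{1/4}\}=o(q),
\]
which completes the proof. \qed

\end{document}
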